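# Optimal quantization for matrix multiplication without lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordentlich and Polyanskiy proved that two arbitrary matrices can be compressed separately, to $R$ bits per entry, so that their product is recovered with an explicit mean squared error that is optimal for Gaussian matrices. Their proof uses dithered nested lattices and rests on a recent theorem about lattice coverings. We give a short, self-contained proof at every rate. It uses one symmetry lemma and the area of a spherical cap.

## 1. The theorem

Let $A\in\mathbb R^{n\times a}$ and $B\in\mathbb R^{n\times b}$ have columns $a_i$ and $b_j$, and let $C=A^\top B$. A *two-sided scheme* of rate $R>0$ has encoders
$$f_1:\mathbb R^{n\times a}\to[2^{naR}],\qquad f_2:\mathbb R^{n\times b}\to[2^{nbR}],$$
and a decoder that computes an estimate $\hat C$ from $f_1(A)$ and $f_2(B)$. In a *one-sided scheme* the decoder receives $f_1(A)$ and $B$. We write $k\in\{1,2\}$ for the number of compressed matrices. As in [1], all parties share a random seed.

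Let $\bar x=x-\frac1n(\mathbf 1^\top x)\mathbf 1$, and put
$$\tilde C_{ij}=\langle\bar a_i,\bar b_j\rangle,\qquad K_{ij}=\|\bar a_i\|^2\|\bar b_j\|^2/n .$$
Let $F(r)=(1-4^{-r})^2$, let $R^*\approx0.906$ be the positive root of $4^r=1+4r\ln2$, and define
$$\Gamma(R)=\begin{cases}1-\frac{R}{R^*}F(R^*),&R<R^*,\\ 1-F(R),&R\ge R^*.\end{cases}$$

**Theorem 1** (Ordentlich–Polyanskiy [1, Theorems 1 and 3]). *Fix $R,\varepsilon>0$, $k\in\{1,2\}$ and $1\le M=e^{o(n)}$. For all large $n$ and all $a,b$, each bound below is attained by a $k$-sided scheme of rate $R$, for all $A,B$ with entries in $[-M,M]$ and all $i,j$.*

*(a) With $G_1=4^{-R}$ and $G_2=\Gamma(R)$,*
$$\mathbb E(C_{ij}-\hat C_{ij})^2<(G_k^2+\varepsilon)\,\tilde C_{ij}^2+(G_k-G_k^2+\varepsilon)\,K_{ij}+n^{-8}.$$

*(b) With $H_1=\frac1{4^R-1}$ and $H_2=\frac{2\cdot4^R-1}{(4^R-1)^2}$,*
$$\mathbb E(C_{ij}-\hat C_{ij})^2<(H_k+\varepsilon)\,K_{ij}+n^{-8}.$$

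Part (a) is the main theorem of [1]. Summing over $i,j$ gives the Frobenius-norm bounds stated there. We prove the following more general form.

**Theorem 2.** *Fix $R>0$, $\kappa\in(0,1]$ and $1\le M=e^{o(n)}$, and put $\gamma_k=\kappa(1-4^{-R/\kappa})^k$. There is $\varepsilon_n=O(\log(nM)/n)$ with the following property. For all large $n$ and all $a,b$, there are rate-$R$ encoders $f_1,f_2$ and, for each $k\in\{1,2\}$ and $\beta\in[0,1]$, a $k$-sided decoder such that*
$$\mathbb E(C_{ij}-\hat C_{ij})^2<\Big((1-\beta)^2+\frac{2(1-\kappa)}{\kappa n}\Big)\tilde C_{ij}^2+\beta^2\Big(\frac1{\gamma_k}-1+\varepsilon_n\Big)K_{ij}+n^{-8}\tag{1}$$
*for all $A,B$ with entries in $[-M,M]$ and all $i,j$.*

*Theorem 2 implies Theorem 1.* For (a), take $\kappa=1$ if $k=1$, and $\kappa=\min\{1,R/R^*\}$ if $k=2$. Then $\gamma_k=1-G_k$. Choosing $\beta=\gamma_k$ gives $(1-\beta)^2=G_k^2$ and $\beta^2(1/\gamma_k-1)=G_k-G_k^2$.

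For (b), take $\beta=\kappa=1$. The coefficient of $\tilde C_{ij}^2$ vanishes, and $1/\gamma_k-1=H_k$. ∎

Taking $\beta=\kappa\alpha$ gives the most general version in [1], its Theorem 12.

## 2. Previous work and what is new

To our knowledge, the proof in [1] is the only published proof of Theorem 1. The 2026 papers [3, 4] still rely on it.

Its main difficulty is the inner product of the two quantization errors, which is controlled by making those errors nearly white. For this, [1] constructs nested lattices with five simultaneous properties, using Siegel's formula and the covering theorem of Ordentlich, Regev and Weiss [2]. Remark 3 of [1] says that a proof by unstructured random coding "does not seem straightforward". It suggests starting from the Gaussian approximation of Kipnis and Reeves [5].

**What is new** is a proof by unstructured random coding that needs no Gaussian approximation. We give the two matrices independent, rotation-invariant codebooks. Whiteness then follows from symmetry. By conditioning, the two-sided bound is the one-sided bound used twice.

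| Ingredient in [1] | Replacement here |
|---|---|
| Existence of good nested lattices (Theorem 13, Appendix B, and [2]) | The area of a cap |
| Dithering and near-whiteness of lattice noise | Lemma 3 |
| Mixed fourth moments of Haar matrices (Appendix D) | Lemma 3 and one $\chi^2$ moment |
| Overload and norm concentration (Appendices C and E) | The tail of a geometric random variable |

The proof also gives an explicit order for $\varepsilon_n$. It drops the assumption in [1] that nonzero entries have magnitude at least $1/M$. Like the lattice proof, it does not give an efficient algorithm.

The individual ingredients are known:

- Centering, random projection and the final shrinkage are from [1].
- Random spherical codes are classical [6]. Sending the index of the first random point in a cap is the "spherical compression" of Albasyoni et al. [7].
- Rescaling the codeword so that the error is orthogonal to the input is used in DRIVE and EDEN [8] and in RaBitQ [9].
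- The resulting one-sided bound (4) is essentially Theorem 1 of Ann, Lee and Oh [10].

We assume none of these results. Section 3 is the entire proof. Section 4 recalls the matching lower bound, and Section 5 settles two points about how the statement in [1] is to be read.

## 3. Proof of Theorem 2

Call a random vector $W$ *symmetric about $u$* if its law is invariant under every orthogonal map that fixes $u$.

**Lemma 3.** *Let $m\ge2$, and let $W\in\mathbb R^m$ be bounded and symmetric about a unit vector $u$. Then $\mathbb EW=(\mathbb E\langle W,u\rangle)u$, and for every $y$,*
$$\mathbb E\langle W,y\rangle^2\le\langle u,y\rangle^2\,\mathbb E\langle W,u\rangle^2+\frac{\|y\|^2}{m-1}\,\mathbb E\|W\|^2 .$$

*Proof.* Choose coordinates with $u=e_1$. Flipping the sign of coordinate $i\ge2$ shows that $\mathbb EW_i=0$ and that $\mathbb EW_iW_j=0$ for $j\ne i$. Hence $\mathbb E\langle W,y\rangle^2=\sum_iy_i^2\,\mathbb EW_i^2$. Permuting coordinates shows that $\mathbb EW_2^2=\dots=\mathbb EW_m^2\le\mathbb E\|W\|^2/(m-1)$. ∎

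Throughout, $n$ is large and implied constants depend only on $R$ and $\kappa$. Put $d=\lceil\kappa n\rceil$ and $L=nM$, so that $n\le L=e^{o(n)}$. Define $\theta\in(0,\pi/2)$ by
$$\sin^{d-1}\theta=L^{30}\,2^{-nR}.\qquad\text{Then}\quad\cos^2\theta=1-4^{-R/\kappa}+O\Big(\frac{\log L}n\Big).\tag{2}$$
The factor $L^{30}$ leaves room to send two scalars.

### Step 1. The quantizer

Let $c_1,c_2,\dots$ be independent uniform unit vectors in $\mathbb R^d$. Given $v\neq0$, let $J$ be the first index for which the angle between $c_J$ and $v$ is at most $\theta$. Set
$$Q(v)=t\,c_J,\qquad t=\frac{\|v\|^2}{\langle v,c_J\rangle}.$$
For $v=0$, set $J=1$ and $t=0$.

The choice of $t$ makes $Q(v)-v$ orthogonal to $v$. So $0$, $v$ and $Q(v)$ form a right triangle with angle at most $\theta$ at the origin, and
$$t=\|Q(v)\|\le\|v\|\sec\theta,\qquad\|Q(v)-v\|\le\|v\|\tan\theta.\tag{3}$$
Since $c_J$ is uniform on the cap around $v$, the error $Q(v)-v$ is symmetric about $v$. Lemma 3 gives, for all $v,w\in\mathbb R^d$,
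$$\mathbb EQ(v)=v,\qquad\mathbb E\langle Q(v)-v,w\rangle^2\le\frac{\tan^2\theta}{d-1}\|v\|^2\|w\|^2.\tag{4}$$

### Step 2. The projection

Let $S$ be $\sqrt{n/d}$ times the first $d$ rows of a uniformly random $n\times n$ orthogonal matrix. (For $\kappa=1$ one may simply take $S=I$.)

For a unit vector $u$, the variable $\frac dn\|Su\|^2$ has the law of $(g_1^2+\dots+g_d^2)/\|g\|^2$ with $g\sim N(0,I_n)$. This ratio is independent of $\|g\|$, so its first two moments are $\frac dn$ and $\frac{d(d+2)}{n(n+2)}$. Thus $\|Su\|^2$ has mean $1$ and variance
$$\tau=\frac{1+2/d}{1+2/n}-1\le\frac2d-\frac2n\le\frac{2(1-\kappa)}{\kappa n}.$$
By Cauchy–Schwarz, for all $x,y\in\mathbb R^n$,
$$\mathbb E\big[\|Sx\|^2\|Sy\|^2\big]\le(1+\tau)\|x\|^2\|y\|^2.\tag{5}$$

The vector $W=S^\top Su-u$ is symmetric about $u$, because $SO$ has the law of $S$ for every orthogonal $O$. We have $\langle W,u\rangle=\|Su\|^2-1$. Since $SS^\top=\frac ndI$, we also have $\|W\|^2=(\frac nd-2)\|Su\|^2+1$, which has mean $\frac nd-1$. Lemma 3 with $u=x/\|x\|$ gives
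$$\mathbb E\langle Sx,Sy\rangle=\langle x,y\rangle,\qquad\operatorname{Var}\langle Sx,Sy\rangle\le\tau\langle x,y\rangle^2+\frac{n/d-1}{n-1}\|x\|^2\|y\|^2.\tag{6}$$
For $x=0$ this is trivial.

### Step 3. Three uncorrelated errors

The seed consists of $S$ and two codebooks $(c_\ell)$ and $(c'_\ell)$, all independent. Let $Q$ and $Q'$ be the two quantizers. Put $x=\bar a_i$ and $y=\bar b_j$, and define
$$Z_0=\langle Sx,Sy\rangle,\qquad Z_1=\langle Q(Sx),Sy\rangle,\qquad Z_2=\langle Q(Sx),Q'(Sy)\rangle .$$

By (4), $\mathbb E[Z_1\mid S]=Z_0$ and $\mathbb E[Z_2\mid S,Q]=Z_1$. So each $Z_k$ has mean $\tilde C_{ij}$, and the variables $Z_0$, $Z_1-Z_0$ and $Z_2-Z_1$ are uncorrelated. Under the same conditionings, (4) and (3) give
$$\mathbb E(Z_1-Z_0)^2\le\frac{\tan^2\theta}{d-1}\,\mathbb E\big[\|Sx\|^2\|Sy\|^2\big],\qquad
\mathbb E(Z_2-Z_1)^2\le\frac{\tan^2\theta\sec^2\theta}{d-1}\,\mathbb E\big[\|Sx\|^2\|Sy\|^2\big].$$
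Add the variances, using (5), (6) and $\tan^2\theta=\sec^2\theta-1$:
$$\operatorname{Var}Z_k\le\tau\,\tilde C_{ij}^2+n\left[\frac{n/d-1}{n-1}+\frac{(1+\tau)(\sec^{2k}\theta-1)}{d-1}\right]K_{ij}.$$
The coefficient of $K_{ij}$ is $\kappa^{-1}\sec^{2k}\theta-1+O(1/n)$. By (2), this equals $1/\gamma_k-1+O((\log L)/n)$.

Let $\mu=\mathbf 1^\top a_i/\sqrt n$ and $\mu'=\mathbf 1^\top b_j/\sqrt n$, so that $C_{ij}=\mu\mu'+\tilde C_{ij}$. The *ideal estimate* $C^\circ=\mu\mu'+\beta Z_k$ has
$$\mathbb E(C_{ij}-C^\circ)^2=(1-\beta)^2\tilde C_{ij}^2+\beta^2\operatorname{Var}Z_k .$$
This is at most the right side of (1) without the term $n^{-8}$. It remains to approximate $C^\circ$ using $nR$ bits per column.

### Step 4. Counting bits

Write $Q(Sx)=tc_J$ and $Q'(Sy)=t'c'_{J'}$. Then
$$C^\circ=\mu\mu'+\beta\,t\,\langle c_J,Sy\rangle\quad(k=1),\qquad C^\circ=\mu\mu'+\beta\,tt'\langle c_J,c'_{J'}\rangle\quad(k=2).\tag{7}$$
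Columns have norm at most $\sqrt nM$, while $\|S\|$ and $\sec\theta$ are $O(1)$. So $|\mu|$, $|\mu'|$, $t$, $t'$ and $\|Sy\|$ are all at most $L$.

*The scheme.* Let $N=\lfloor2^{nR}L^{-27}\rfloor$. For each column, $f_1$ sends $J$ together with $\mu$ and $t$, both rounded toward zero to multiples of $L^{-12}$. If $J>N$, it sends $(1,0,0)$ instead. This takes at most $N(2L^{13}+1)^2\le2^{nR}$ messages per column.

The encoder $f_2$ does the same with its own codebook. The decoder obtains $\hat C_{ij}$ by evaluating (7) on the values it receives. If $k=1$, it computes $\mu'$ and $Sy$ from $B$.

*The index is rarely too large.* Let $\omega_m$ be the volume of the unit ball in $\mathbb R^m$. A cap of angle $\theta$ projects onto a $(d-1)$-dimensional ball of radius $\sin\theta$, so its area is at least $\omega_{d-1}\sin^{d-1}\theta$. The whole sphere has area $d\omega_d\le2d\omega_{d-1}$, since the ball lies in a cylinder of height $2$. So the cap has probability $p\ge\sin^{d-1}\theta/(2d)$. By (2),
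$$Np\ge\frac{L^3}{4d}\ge n,\qquad\text{and hence}\qquad\Pr(J>N)\le(1-p)^N\le e^{-n}.$$
The same holds for $J'$.

*The cost of rounding.* Both $|C_{ij}-C^\circ|$ and $|C_{ij}-\hat C_{ij}|$ are at most $3L^2$. If $J,J'\le N$, then $|\hat C_{ij}-C^\circ|\le4L\cdot L^{-12}$. Therefore
$$\mathbb E(C_{ij}-\hat C_{ij})^2-\mathbb E(C_{ij}-C^\circ)^2\le6L^2\cdot4L^{-11}+9L^4\cdot2e^{-n}=O(n^{-9}).$$
This is less than $n^{-8}$ for large $n$, which proves (1). ∎

## 4. The matching lower bound

For completeness we include the converse. This is the argument of [1] in condensed form, and we claim no novelty for it.

Let $A$ and $B$ be independent, with i.i.d. $N(0,\sigma^2)$ entries. For a $k$-sided scheme of rate $R$, put $\Delta_k=\mathbb E\|C-\hat C\|_F^2/(\sigma^4nab)$.

**Theorem 4** ([1, Theorem 2]). *For all $n,a,b$, we have $\Delta_1\ge4^{-R}$ and $\Delta_2\ge\Gamma(R)$.*

*Proof.* We may take $\sigma=1$ and fix the seed. Let $\hat A=\mathbb E[A\mid f_1(A)]$ and $X=\frac1a\mathbb E\hat A\hat A^\top$. Define $\hat B$ and $Y$ likewise, with $\hat B=B$ and $Y=I$ if $k=1$. By independence, the conditional mean of $C$ given the decoder's input is $\hat A^\top\hat B$. Its error is $nab-ab\operatorname{tr}(XY)$, so
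$$1-\Delta_k\le\tfrac1n\operatorname{tr}(XY).\tag{8}$$

The columns of $A-\hat A$ have covariance matrices $\Sigma_i$ whose average is $I-X$. Differential entropy $h$ is subadditive and is maximized by Gaussians, and $\log\det$ is concave. Hence
$$naR\ge h(A)-h(A-\hat A)\ge-\tfrac12\sum_i\log_2\det\Sigma_i\ge-\tfrac a2\log_2\det(I-X).$$
So the eigenvalues of $X$ have the form $1-4^{-r_\ell}$, where the $r_\ell\ge0$ have average at most $R$. Jensen's inequality gives $\frac1n\operatorname{tr}X\le1-4^{-R}$, which settles $k=1$.

The derivative of $F(r)/r$ has the sign of $1+4r\ln2-4^r$. So the line $rF(R^*)/R^*$ lies strictly above $F$ on $(0,R^*)$ and is tangent to it at $R^*$. Also, $F$ is concave for $r\ge\frac12$. Thus $1-\Gamma$ is an increasing concave majorant of $F$, and
$$\tfrac1n\operatorname{tr}X^2=\tfrac1n\sum_\ell F(r_\ell)\le1-\Gamma(R).$$
For $k=2$ the same bound holds for $Y$. Now use $\operatorname{tr}(XY)\le\frac12(\operatorname{tr}X^2+\operatorname{tr}Y^2)$ in (8). ∎

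## 5. Two points about the statement

Neither point is used above.

### 5.1 When one encoder can serve both decoders

Theorem 1 of [1] uses the same symbol $f_1$ in its one-sided and two-sided parts. Our proof gives a common $f_1$ in Theorem 2, in Theorem 1(b), and in Theorem 1(a) for $R\ge R^*$.

In Theorem 1(a) with $R<R^*$, the two parts use different values of $\kappa$, and hence different encoders. The proof in [1] does the same. The statement has to be read this way, because no common encoder exists in that range.

**Proposition 5.** *Let $D=4^{-R}$. If a one-sided and a two-sided scheme of rate $R$ share $f_1$, then*
$$\Delta_2\ge1-F(R)-2\sqrt{\Delta_1-D}.$$

*Proof.* By concavity of the square root, we may fix the seed. In the notation of Section 4, put $\lambda_\ell=4^{-r_\ell}$. By (8), the average of the $\lambda_\ell$ is at most $\Delta_1$. By Jensen's inequality, the average of the $\sqrt{\lambda_\ell}$ is at least $\sqrt D$. So $E=X-(1-D)I$ satisfies
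$$\tfrac1n\|E\|_F^2=\tfrac1n\sum_\ell(\lambda_\ell-D)^2\le\tfrac4n\sum_\ell\big(\sqrt{\lambda_\ell}-\sqrt D\big)^2\le4(\Delta_1-D).$$
In the two-sided scheme, $\frac1n\operatorname{tr}Y\le1-D$ and $\|Y\|_F\le\sqrt n$. By (8) and Cauchy–Schwarz,
$$1-\Delta_2\le\tfrac{1-D}{n}\operatorname{tr}Y+\tfrac1n\operatorname{tr}(EY)\le(1-D)^2+2\sqrt{\Delta_1-D}.\qquad∎$$

Now suppose that one $f_1$ attained both cases of Theorem 1(a), for every $\varepsilon$ and all large $n$, on the inputs allowed in [1]. Take $a=b=1$ and standard Gaussian inputs. Before running the schemes, replace by $0$ every entry whose magnitude lies outside $[1/n,n]$. The resulting inputs are allowed in [1].

This replacement changes $C$ by a sum of $n$ independent centered terms, each of variance $o(1)$. The new inputs have $\mathbb E\tilde C_{11}^2\le n$ and $\mathbb EK_{11}\le n$, so $\Delta_k\le G_k+2\varepsilon+o(1)$ for both $k$. Letting $n\to\infty$ and then $\varepsilon\to0$, Proposition 5 gives $\Gamma(R)\ge1-F(R)$. This is false for $0<R<R^*$.

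### 5.2 The seed can be short and the decoder deterministic

Our decoder uses the shared codebooks, just as the decoder in [1] uses the shared dithers. For fixed $\beta$, Theorem 2 also holds with deterministic decoders and with encoders that share only $O(\log L)$ random bits. This follows from Newman's sampling argument [11].

Replace the exponents $27$ and $30$ by $56$ and $59$. The proof is unchanged, and each column now uses at most $2^{nR}L^{-29}$ messages. Round all input entries toward zero to multiples of $L^{-13}$. This moves each column by at most $L^{-12}$, which costs $O(L^{-9})$ in (1). It leaves $e^{O(n\log L)}$ possible pairs of columns.

Draw $T$ independent seeds, where $T\in[L^{28},2L^{28})$ is a power of two, and fix a pair of columns. Its squared error lies in $[0,9L^4]$. By Hoeffding's inequality, the average squared error over the $T$ seeds exceeds its expectation by $L^{-9}$ with probability at most
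$$\exp\big(-2TL^{-18}/(9L^4)^2\big)\le e^{-2L^2/81}.$$
Since $n\log L=o(L^2)$, some list of $T$ seeds is good for all pairs and both values of $k$.

Fix such a list. The encoders use a uniformly random entry of it, and $f_1$ appends the number of that entry to its message. The total additive loss is still $O(n^{-9})$, so (1) holds.
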